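\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Pic}{Pic}

\title{Genus One Curves on Cubic Threefolds via Plane Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Feng's classification of the main components of the
space of genus one stable maps to a smooth cubic threefold. By specializing
point conditions onto a plane section, we show that every component of
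birational maps contains a plane cubic with lines attached. These curves are
smooth points of the moduli space and form an irreducible family. The argument
needs no separate study of low degrees or of non-free components.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\BP^4$ be a smooth cubic threefold over $\BC$, and let
$\Mbar_{1,0}(X,e)$ be the Kontsevich space of genus one stable maps of degree
$e$. An irreducible component is called \emph{main} if its general member has
smooth domain. We call a main component \emph{birational} if its general member
is birational onto its image. A map $f:E\to X$ from a smooth curve is
\emph{free} if $H^1(E,f^*T_X)=0$ and $f^*T_X$ is generically globally
generated. The purpose of this paper is to give a new proof of the following
theorem of Feng.

\begin{theorem}[{\cite[Theorem 1.1]{Fen25}}]\label{main}
Let $X$ be a smooth cubic threefold and let $e\geqslant 3$. The main components
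of $\Mbar_{1,0}(X,e)$ are exactly the following:
\begin{itemize}
\item a component $R_e$ of dimension $2e$, whose general member is free and
birational onto its image;
\item a component $N_e$ of dimension $2e+2$, whose general member is a degree
$e$ cover of a line;
\item when $e=4$, a component $Q_4$ of dimension $8$, whose general member is a
double cover of a conic.
\end{itemize}
\end{theorem}

The new ingredient is a degeneration in which the image of the genus one
component is chosen in advance.

\begin{theorem}\label{split}
Let $M$ be a birational component of $\Mbar_{1,0}(X,e)$ and let $\Gamma$ be a
smooth plane section of $X$. Then $M$ contains a stable map whose image
contains $\Gamma$.
\end{theorem}

\subsection{Results and strategies}
The substance of Theorem \ref{main} is that there is only one birational
component in each degree. Given such a component $M$, we proceed in three
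steps.
\begin{enumerate}[1.]
\item The curves of $M$ pass through any $e$ points of $X$. Otherwise too many
of them would lie on one surface.
\item We place the $e$ points on $\Gamma$. A curve through them either contains
$\Gamma$ or lies on a cubic surface. In the second case it moves on that
surface with at least $e$ parameters, while containing $\Gamma$ imposes at most
$e$ linear conditions. This gives Theorem \ref{split}.
\item A genus one stable map whose image contains $\Gamma$ is an \'etale cover
of $\Gamma$ with rational trees attached. We break a line off a tree, first
creating a tree if there is none. By induction, $M$ contains a plane cubic with
$e-3$ lines attached, and this determines $M$.
\end{enumerate}

\subsection{Comparison to the earlier proof}
The proof in \cite{Fen25} is guided by Geometric Manin's Conjecture
\cite{LT19}. It first excludes non-free birational components, using Fujita
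invariants of surfaces and threefolds, Atiyah's classification of bundles, and
a Grauert--M\"ulich theorem. It then establishes a Movable Bend-and-Break
theorem in genus one, with a second version for nodal rational curves. The
final induction relies on the classification of curves of degree at most five
\cite{HRS05} and on irreducibility theorems for spaces of rational curves
\cite{Sta00,LT19}.

We use none of these results. Freeness is a consequence of our argument, and
the induction starts from plane cubics. Bend-and-Break appears only in its
classical form for rational curves. We do not revisit the application to
morphism spaces given in \cite{Fen25}.

\subsection{Previous works}
Feng and Okamura \cite{FO26} have extended the method of \cite{Fen25} to del
Pezzo threefolds of degrees four and five.

Several of our ideas come from elsewhere. Placing point conditions on the
elliptic base curve of a pencil, in order to force curves into members of the
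pencil, is due to Koll\'ar \cite[Proposition 3]{Kol15}. It was developed for
rational curves in \cite{BG16,Zah18,Ngu23}, and Zahariuc \cite{Zah18} applied
it to irreducibility questions. Forcing a fixed curve to split off on a surface
is the method of Caporaso and Harris \cite{CH98}. Step 1 is a direct version of
Feng's proof that normal bundles are balanced, which adapts an exchange
argument of Shen \cite{She12}. The count of rational trees in Lemma
\ref{trees} follows \cite{HRS04,CS09}, and the use of unobstructed
configurations of lines to identify a component goes back to \cite{HRS04}.

\medskip
\noindent\textbf{Leitfaden:} Section \ref{prelim} lists the standard results we
quote and proves what we need about rational curves. Sections \ref{points},
\ref{splitting} and \ref{free} carry out the three steps above. Theorem
\ref{main} is proved in Section \ref{final}.

\section{Preliminaries}\label{prelim}

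Let $H$ be the hyperplane class, so that $\Pic X=\BZ H$ and $-K_X=2H$. The
image of a stable map is given its reduced structure. Its degree can only drop
under specialization. Statements about smoothness and universal curves refer
to the moduli stacks.

\subsection{Deformation theory of curves}

We call a genus one stable map $f:Z\to X$ \emph{unobstructed} if
$H^1(Z,f^*T_X)=0$. The following facts are standard; see
\cite[Chapter II]{Kol96} and \cite{Beh97}.

\begin{itemize}
\item[(D1)] Every component of $\Mbar_{g,n}(X,e)$ has dimension at least
$2e+n$. The locus where a given node persists is locally cut out by one
equation.
\item[(D2)] Being unobstructed is an open condition. At an unobstructed map,
$\Mbar_{1,n}(X,e)$ is smooth of dimension $2e+n$ and all nodes can be smoothed.
Hence a connected family of unobstructed maps lies in one main component and
meets no other component.
\item[(D3)] If $Z$ is a smooth genus one curve or a cycle of rational curves
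and $f^*T_X$ is ample, then $f$ is unobstructed, by Serre duality. Attaching a
free rational curve at one point preserves unobstructedness.
\end{itemize}

\begin{lemma}[{\cite[Lemma 5.9]{Vak00}}]\label{cusp}
Let $f$ be a member of a main component whose domain consists of a
non-contracted $\BP^1$ and a contracted curve of arithmetic genus one, meeting
at a point $q$. Then the differential of $f|_{\BP^1}$ vanishes at $q$.
\end{lemma}

\begin{lemma}[{\cite[\S 6]{AC81}, \cite[\S 3.B]{HM98}}]\label{AC}
Let $C$ be a general member of an irreducible family of dimension
$n\geqslant1$ of integral curves of geometric genus $g$ on a smooth projective
surface $S$. Let $r$ be the degree of the ramification divisor of the
normalization map $\widetilde C\to S$, and let $N$ be its normal sheaf modulo
torsion. Then
\[
n\leqslant h^0(N),\qquad \deg N=-K_S\cdot C+2g-2-r.
\]
In particular, $n\leqslant -K_S\cdot C-1-r$ if $g=0$, and
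$n\leqslant -K_S\cdot C$ if $g=1$ and $n\geqslant 2$.
\end{lemma}

\subsection{Smooth cubic threefolds}

Let $V$ be the Fano variety of lines on $X$ and let $ev:\CU\to X$ be the
universal line. An \emph{Eckardt point} is a point of $X$ lying on infinitely
many lines.

\begin{theorem}[\cite{CG72}]\label{lines}
The variety $V$ is a smooth irreducible surface with ample canonical class.
The map $ev$ has degree six, and there are finitely many Eckardt points.
\end{theorem}

Write $F_d(x)$ for the fibre of $\Mbar_{0,1}(X,d)\to X$ over $x$. By (D1), its
components have dimension at least $2d-2$. We fix an arbitrary upper bound for
all degrees under consideration. We then choose a dense open set
$X^\circ\subset X$, containing no Eckardt point, such that for $x\in X^\circ$:
\begin{itemize}
\item[(G1)] every member of $F_d(x)$ with irreducible domain is free;
\item[(G2)] among these members, those meeting an Eckardt point form a locus of
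dimension at most $2d-4$.
\end{itemize}
For (G1), see \cite[II.3.10--11]{Kol96}. For (G2), the free curves of degree
$d$ through a given Eckardt point depend on at most $2d-2$ parameters. Marking
another point adds one parameter, and sending it to a general point of $X$
removes three. By (G1), the map $ev$ is finite \'etale over $X^\circ$.

\begin{definition}
A plane section $\Gamma$ of $X$ is \emph{good} if it is integral, meets
$X^\circ$, contains no Eckardt point, and $T_X|_\Gamma$ is ample. This is an
open condition.
\end{definition}

\begin{lemma}\label{good}
Let $S$ be a general hyperplane section of $X$. In a general pencil of plane
sections of $S$, all singular members and all but finitely many smooth members
are good.
\end{lemma}

\begin{proof}
The surface $S$ is smooth, meets $X^\circ$, and contains no Eckardt point. The
pencil is Lefschetz and avoids the finitely many plane sections contained in
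$S\setminus X^\circ$. Its twelve singular members are cubics with one node, so
they are integral. The normalization $\nu:\BP^1\to S$ of such a member is an
immersion. Hence $\nu^*T_X$ has a filtration with quotients
$T_{\BP^1}=\CO(2)$, $N_{\nu/S}=\CO(1)$ and $\nu^*N_{S/X}=\CO(3)$, and is ample.
Thus the singular members are good, and the rest follows by openness.
\end{proof}

\subsection{Rational curves through a point}

Recall Mori's Bend-and-Break in the form of \cite[Lemma 5.1]{HRS04}: a complete
curve in $\Mbar_{0,2}(X,d)$ along which the marked points have fixed distinct
images contains a map with reducible domain.

\begin{lemma}\label{trees}
Let $x\in X$. Put $\epsilon=1$ if $x$ is an Eckardt point and $\epsilon=0$
otherwise.
\begin{enumerate}[(a)]
\item We have $\dim F_d(x)\leqslant 2d-2+\epsilon$.
\item If $x\in X^\circ$, then every component of $F_d(x)$ contains a chain of
free rational curves which starts with the marked component, ends with a line,
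and has all its nodes over $X^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=1$ is clear, since $X$ is not a cone. Let
$d\geqslant2$, let $W$ be a component of $F_d(x)$, and let
$\partial\subset F_d(x)$ be the locus of maps with reducible domain.

(a) A member of $\partial$ consists of the marked component $A$, of degree $a$,
and $k\geqslant1$ trees of degrees $0<d_i<d$ attached to it. If $a=0$, then
$k\geqslant 2$ and the number of parameters is at most
\[
(k-2)+\sum(2d_i-2+\epsilon)=2d-2-k(1-\epsilon).
\]
If $a>0$, only finitely many points of $A$ map to Eckardt points. So each tree,
together with its point of attachment, has at most $2d_i-1$ parameters, and the
total is at most
\[
(2a-2+\epsilon)+\sum(2d_i-1)=2d-2+\epsilon-k.
\]
Thus $\dim\partial\leqslant 2d-3+\epsilon$. If $W$ meets $\partial$, the bound
on $\dim W$ follows from (D1). If not, Bend-and-Break shows that the universal
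curve over $W$ has finite fibres over $X\setminus\{x\}$, so
$\dim W\leqslant 2\leqslant 2d-2$.

(b) Now $\dim W=2d-2$. We first check that $W$ meets $\partial$. Otherwise the
last argument shows that $d=2$ and that the curves of $W$ cover $X$, so the
general one is a smooth conic. Consider the line residual to a smooth conic
through $x$ in its plane. The conics whose residual line misses $x$ are
parametrized by an open subset of $V$. For the others, the plane is tangent to
$X$ at $x$ and contains one of the six lines through $x$, which leaves one
parameter. So $W$ is the only component whose general member is a smooth conic.
But a chain of two distinct lines lies in such a component, because
$\dim\partial\leqslant1$ and it is not a limit of double lines. This is a
contradiction.

Hence $W\cap\partial$ has a component $D$ of dimension $2d-3$. By the counts
above, its general member has $a>0$ and a single tree, attached over a point
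$y\in X$. Such maps with $y\notin X^\circ$ have at most $2d-4$ parameters.
Indeed, $A$ has finitely many points outside $X^\circ$, so the count is at most
$(2a-2)+(2d_1-2)$ if $y$ is not an Eckardt point, and at most
$(2a-4)+(2d_1-1)$ if it is, by (G2). Therefore $y\in X^\circ$.

The curve $A$ is free by (G1), and together with the point of attachment it has
at most $2a-1$ parameters. So with these data fixed, the tree moves within $D$
with $2d_1-2$ parameters, that is, through a whole component of $F_{d_1}(y)$.
We apply the induction hypothesis to this component.
\end{proof}

\section{Curves through general points}\label{points}

Call a surface in $X$ \emph{special} if it is swept out by the lines
parametrized by an integral curve of geometric genus at most one in $V$. Since
$K_V$ is ample, Lemma \ref{AC} shows that such curves do not move. Hence there
are at most countably many special surfaces.

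\begin{lemma}\label{surface}
Suppose an integral surface $\Sigma\subset X$ carries an $n$-dimensional family
of integral curves of degree $e$ and geometric genus one, with $n>e$. Then
$\Sigma$ is special and $n<2e$.
\end{lemma}

\begin{proof}
Let $S$ be the minimal resolution of the normalization of $\Sigma$. On $S$, the
class $H$ is nef and big, it is positive on every $(-1)$-curve, and
$H^2=\deg\Sigma$ is divisible by $3$. Let $C\subset S$ be the strict transform
of a general curve of the family. Lemma \ref{AC} gives
$-K_S\cdot C\geqslant n>H\cdot C$, so $K_S+H$ is not nef.

By the cone theorem, $K_S+H$ is negative on some $K_S$-negative extremal ray.
Such a ray is spanned by a $(-1)$-curve, by a line in $S=\BP^2$, or by a fibre
$F$ of a $\BP^1$-bundle $S\to B$ \cite[Theorems 1.24 and 1.28]{KM98}. The first
case is impossible because $H$ is positive on $(-1)$-curves. The second would
give $H^2\in\{1,4\}$. So we are in the third case, and $H\cdot F=1$. The curve
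$C$ is not a fibre, so it dominates $B$. Thus $g(B)\leqslant1$ and $\Sigma$ is
special. Finally,
\[
K_S\equiv-2H+(H^2+2g(B)-2)F,
\]
and $H^2\geqslant3$ gives $n\leqslant-K_S\cdot C<2e$.
\end{proof}

\begin{prop}\label{interpolation}
Let $M$ be a birational component of $\Mbar_{1,0}(X,e)$. Any $e$ points of $X$
lie on the image of a member of $M$.
\end{prop}

\begin{proof}
Put $m=\dim M\geqslant2e$. Let $K\subset\BC$ be a countable algebraically
closed field over which $X$, $M$ and all special surfaces are defined. Let $C$
be the image of a $K$-generic member of $M$. A birational map is determined by
its image, so the field of definition $K(C)$ has transcendence degree $m$ over
$K$. Choose points $x_1,x_2,\dots$ of $C$ which are independent and generic
over $K(C)$.

For a finite set $I$ of indices, let $K_I$ be the algebraic closure of
$K(x_i:i\in I)$, and let $Y_I$ be the smallest subvariety defined over $K_I$
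that contains $C$. (Geometrically, $Y_I$ is swept out by the deformations of
$C$ through the points $x_i$, $i\in I$.) For $j\notin I$, a variety defined
over $K_I$ that contains $x_j$ must contain $C$. So $x_j$ is a generic point of
$Y_I$ over $K_I$. Moreover $Y_J\subset Y_I$ when $I\subset J$, and by symmetry
$\dim Y_I=\delta_{|I|}$ depends only on $|I|$. Thus
$3\geqslant\delta_0\geqslant\delta_1\geqslant\dots\geqslant1$.

Comparing the transcendence degrees of $K(x_1,\dots,x_n)$ and
$K(C,x_1,\dots,x_n)$ gives
\[
\delta_0+\dots+\delta_{n-1}\leqslant m+n.
\]
So $\delta_n=1$ for some $n$, and we take the least such $n$. Then $C$ is
defined over $K_{\{1,\dots,n\}}$, and equality holds. If $a$ is the number of
$\delta_i$ equal to $3$, this reads $3a+2(n-a)=m+n$, that is, $n=m-a$.

Suppose that $a<e$. Then $n>e$ and $n\geqslant a+2$. The varieties $Y_I$ with
$a\leqslant|I|<n$ are irreducible surfaces, and two of them are equal if one
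index set contains the other. Since $n\geqslant a+2$, any two index sets in
this range are linked by a sequence of such inclusions. So all these surfaces
are one surface $\Sigma$.

Take $I=\{1,\dots,n\}\setminus\{j\}$. Then $K_I$ contains $K(\Sigma)$, and
$x_j$ is generic on $\Sigma$ over $K_I$. As this holds for each
$j\leqslant n$, the field $K(\Sigma,x_1,\dots,x_n)$ has transcendence degree
$2n$ over $K(\Sigma)$. The points lie on $C$, so $K(\Sigma,C)$ has
transcendence degree at least $n$ over $K(\Sigma)$. In other words, $C$ is the
generic member of a family of dimension at least $n$ on $\Sigma$. By Lemma
\ref{surface}, $n<2e$ and $\Sigma$ is special. But then $\Sigma$ is defined
over $K$, so $a=0$ and $n=m\geqslant2e$, a contradiction.

Hence $a\geqslant e$, and $(x_1,\dots,x_e)$ is a $K$-generic point of $X^e$.
Since $M$ is proper, the tuples lying on a member of $M$ form a closed subset
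of $X^e$ defined over $K$. It must be all of $X^e$.
\end{proof}

\section{Splitting off a plane cubic}\label{splitting}

Let $\Gamma=X\cap\Pi$ be a general plane section. The hyperplane sections $S_t$
containing $\Gamma$ form a Lefschetz pencil. Each $S_t$ is smooth along
$\Gamma$ and has at most one node. In particular it is a normal rational
surface, and its divisor class group is countable.

\begin{lemma}\label{pencil}
Let $p_1,\dots,p_e$ be very general points of $\Gamma$, where $e\geqslant3$.
Let $f:Z\to X$ be a member of a main component of $\Mbar_{1,0}(X,e)$ whose
image contains these points but does not contain $\Gamma$. Then $Z$ is
irreducible, and $f$ maps it birationally onto a curve in a smooth member
$S_t$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_n$ be the components of $f(Z)$. None lies in $\Pi$, so $C_i$
meets $\Pi$ in at most $\deg C_i$ points. Also $\sum\deg C_i\leqslant e$.
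Therefore equality holds throughout, and the sets $C_i\cap\Pi$ partition
$\{p_1,\dots,p_e\}$. By B\'ezout's theorem, the hyperplane through $\Pi$ and
one further point of $C_i$ contains $C_i$. Since $f(Z)$ is connected and its
components meet only outside $\Pi$, these hyperplanes coincide. So $f(Z)$ lies
in a single $S_t$.

On $S_t$ we have $C_i\cdot\Gamma=\deg C_i$, so
\[
\CO_{S_t}(C_i)|_\Gamma\cong\CO_\Gamma\Big(\sum_{p_j\in C_i}p_j\Big),
\qquad i=1,\dots,n.
\]
For fixed $t$, the left sides take countably many values. As $\Gamma$ has genus
one, these relations confine $(p_1,\dots,p_e)$ to countably many subvarieties
of dimension $e-n$ in $\Gamma^e$. Varying $t$ adds at most one parameter. Since
the points are very general, we must have $n=1$, and $S_t$ cannot be one of the
finitely many singular members.

Thus $Z$ has a single non-contracted component, and it maps birationally onto
$C=f(Z)$. Suppose $Z$ is reducible. By stability, a maximal connected
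contracted subcurve of arithmetic genus zero would meet that component at least
three times, which is impossible in genus one. So $f$ is as in Lemma
\ref{cusp}, and $C$ is a rational curve whose normalization map is ramified.
By Lemma \ref{AC}, such curves have at most $e-2$ parameters on each smooth
$S_t$, hence at most $e-1$ parameters in all. They cannot cut out $e$ very
general points on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Since $M$ is proper, the conclusion is a closed condition on $\Gamma$, and we
may take $\Gamma$ general. By Proposition \ref{interpolation}, some $f:Z\to X$
in $M$ passes through $e$ very general points of $\Gamma$. If its image
contains $\Gamma$, we are done. Otherwise, by Lemma \ref{pencil}, $Z$ is
irreducible and maps birationally onto a curve $C$ in a smooth cubic surface
$S\supset\Gamma$.

As $Z$ is irreducible of arithmetic genus one, $H^1(Z,f^*\CO(1))=0$. So near
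$f$ the spaces $H^0(Z,f^*\CO(1))$ form a vector bundle of rank $e$ on $M$. The
linear form defining $S$ gives a section of this bundle, which vanishes exactly
at the maps into $S$. Hence $f$ lies in an irreducible closed subset
$W\subset M$ of maps into $S$, with
\[
\dim W\geqslant\dim M-e\geqslant e.
\]

Like $f$, a general member of $W$ has irreducible domain and is birational onto
its image. It is therefore determined by its image up to finitely many choices.
Since $H^1(S,\CO_S)=0$, the image cycles of the members of $W$ form a closed
subvariety of the projective space $|C|$, of dimension at least $e$. On the
other hand, the divisors in $|C|$ containing $\Gamma$ are defined by
$h^0(\Gamma,\CO_S(C)|_\Gamma)=e$ linear equations. These two loci must meet.
\end{proof}

\section{The free component}\label{free}

\subsection{Combs}

\begin{definition}
A \emph{comb} of degree $e\geqslant3$ is a stable map obtained from a smooth
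good plane section $\Gamma$ by attaching $e-3$ lines at distinct points of
$\Gamma\cap X^\circ$.
\end{definition}

\begin{prop}\label{combs}
The combs of degree $e$ all lie in one main component $R_e$ of
$\Mbar_{1,0}(X,e)$, and in no other component. It has dimension $2e$, and its
general member is free.
\end{prop}

\begin{proof}
Combs with ordered lines form a space which is smooth over the irreducible
variety of smooth good plane sections. Its fibre over $\Gamma$ is a nonempty
open subset of $ev^{-1}(\Gamma)^{e-3}$. Since $\CU$ is irreducible and
dominates $X$, Bertini's theorem \cite[Theorem 3.3.1]{Laz04} shows that
$ev^{-1}(\Gamma)$ is irreducible for general $\Gamma$. So the combs form an
irreducible family. They are unobstructed by (G1) and (D3). Now (D2) gives
everything except generic global generation.

For this, consider the sequence
\[
0\to T_\Gamma\cong\CO_\Gamma\to T_X|_\Gamma\to\CO_\Gamma(1)^{\oplus2}\to0.
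\]
Since $h^0(\CO_\Gamma(1))=3>h^1(\CO_\Gamma)$, each summand on the right has a
nonzero section that lifts. So $T_X|_\Gamma$ is generically globally generated.
Its sections extend over the free lines of a comb. They then extend to nearby
maps, because the comb is unobstructed. Hence $f^*T_X$ is generically globally
generated for general $f\in R_e$.
\end{proof}

\subsection{Splitting off a line}

In this subsection, $M$ is a birational component of degree $e\geqslant4$.

\begin{lemma}\label{tail}
The component $M$ contains a map obtained by attaching $k\geqslant1$ rational
trees, at smooth points, to an unobstructed genus one map $g:Z\to X$ which is
finite onto a good plane section.
\end{lemma}

\begin{proof}
Take a surface $S$ and a pencil as in Lemma \ref{good}, and let $\Gamma$ be a
smooth good member. By Theorem \ref{split}, some member of $M$ has a component
$E$ mapping onto $\Gamma$. Then $E$ is smooth of genus one, the map
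$E\to\Gamma$ is \'etale, and the rest of the domain consists of rational trees.
The map $E\to X$ is unobstructed by (D3). If there is a tree, we are done.

Otherwise $M$ contains the cover $E\to\Gamma$ itself, of degree
$m=e/3\geqslant2$. This cover is Galois with group
$G=H_1(\Gamma,\BZ)/H_1(E,\BZ)$. By Lefschetz's theorem \cite[\S 2.3]{Voi03},
the vanishing cycles of the pencil generate the kernel of
$H_1(\Gamma,\BZ)\to H_1(S,\BZ)=0$. So some vanishing cycle has order
$l\geqslant2$ in $G$. Move $\Gamma$ through good members along the
corresponding path to a nodal member $\Gamma_0$, and carry the cover along.
These covers are unobstructed, so they lie in $M$, and so does their limit.

Near the node, the pencil has the form $uv=t$, and the vanishing cycle is the
core of this annulus. Over the annulus, the cover consists of $m/l$ annuli
$u'v'=t^{1/l}$, with $u=(u')^l$ and $v=(v')^l$. Hence the limit is a cycle $Z$
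of $m/l$ copies of $\BP^1$, glued at the points $0$ and $\infty$, each mapping
to the normalization of $\Gamma_0$ by $z\mapsto z^l$. On one copy, deform this
map to
\[
z\longmapsto z^{l-1}\,\frac{z-s}{1-sz},\qquad 0\leqslant s<1.
\]
Since $l\geqslant2$, these maps fix $0$ and $\infty$. So they define finite
maps $Z\to\Gamma_0$, which are unobstructed by (D3) and hence lie in $M$. As
$s\to1$, the map on this copy tends to $z\mapsto-z^{l-1}$, with a new rational
component attached at $z=1$. By (D3), this limit has the required form.
\end{proof}

\begin{prop}\label{line}
The component $M$ contains a map obtained by attaching a line, at a smooth
point over $X^\circ$, to an unobstructed map $h\in\Mbar_{1,0}(X,e-1)$ whose
image has degree at least three.
\end{prop}

\begin{proof}
Take the map of Lemma \ref{tail}. Let $e_0$ be the degree of $g$, and let
$d_1,\dots,d_k$ be the degrees of the trees. Mark the points of attachment on
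$Z$, and let $P$ be an irreducible open neighbourhood of this pointed map in
$\Mbar_{1,k}(X,e_0)$. By (D2), $\dim P=2e_0+k$. After shrinking $P$, all its
members are finite and unobstructed, avoid the Eckardt points, and have image
of degree at least three. The marked points can be moved along $Z$, so for a
general member of $P$ they map into $X^\circ$.

Consider the gluing morphism
\[
\gamma:P\times_{X^k}\prod_{i=1}^k\Mbar_{0,1}(X,d_i)\longrightarrow
\Mbar_{1,0}(X,e).
\]
The persistence of the $k$ nodes is given by $k$ equations, so by (D1)
\[
\dim\gamma^{-1}(M)\geqslant 2e-k=\dim P+\sum(2d_i-2).
\]
The fibres of the source over $P$ are products $\prod F_{d_i}(x_i)$, which have
dimension $\sum(2d_i-2)$ by Lemma \ref{trees}(a). Hence, over a general point
of $P$, the set $\gamma^{-1}(M)$ contains a whole component of the fibre. This
is a product of components of the spaces $F_{d_i}(x_i)$, with
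$x_i\in X^\circ$.

In each factor choose a chain as in Lemma \ref{trees}(b). Gluing gives a member
of $M$. Let $h$ be obtained from it by removing the last line of the first
chain. Then $h$ is unobstructed by (D3), and its image contains the image of a
member of $P$.
\end{proof}

\subsection{Proof of the main theorem}\label{final}

We first describe the loci of multiple covers. A map of degree $m\geqslant2$
from a smooth genus one curve to $\BP^1$ is given by a pointed curve $(E,p)$
and two sections of $\CO_E(mp)$. So these maps form an irreducible family. Its
dimension is $2m$, the number of branch points. A smooth conic in $X$ is
determined by its plane and its residual line, so the smooth conics form a
dense open subset of a $\BP^2$-bundle over $V$.

Let $N_e$ be the closure of the locus of degree $e$ covers of lines, and let
$Q_4$ be the closure of the locus of double covers of smooth conics. By the
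above, they are irreducible of dimensions $2e+2$ and $8$. All their members
have image of degree at most two.

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $e\geqslant3$ that every main component $M$ of degree
$e$ is $R_e$, $N_e$ or $Q_4$. Recall that $\dim M\geqslant2e$.

\smallskip
\noindent\emph{Case 1: $M$ is not birational.} Its general member is a cover of
degree $m\geqslant2$ of the normalization $B$ of a curve of degree $d=e/m$.
Suppose $B$ has genus one. Then $d\geqslant3$, and $B\to X$ lies in $R_d$ by
induction. Since $B$ has finitely many \'etale covers of degree $m$, we get
$\dim M\leqslant2d<2e$, which is impossible. So $B$ is rational. By Lemma
\ref{trees}(a), rational curves of degree $d$ have at most $2d$ parameters, and
therefore
\[
2dm\leqslant\dim M\leqslant2d+2m.
\]
Either $d=1$ and $M=N_e$, or $d=m=2$ and $M=Q_4$.

\smallskip
\noindent\emph{Case 2: $M$ is birational.} By Proposition \ref{combs}, it is
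enough to find a comb in $M$. If $e=3$, Theorem \ref{split} provides one. Let
$e\geqslant4$, and let $h$ be the map of Proposition \ref{line}, with the line
$\ell$ attached at the point $q$. By (D2), $h$ lies in a main component. Its
image has degree at least three, so this component is $R_{e-1}$ by induction.

Let $T$ be the space of pairs $(h',q')$, where $h'\in R_{e-1}$ is unobstructed
and $q'$ is a smooth point of its domain mapping into $X^\circ$. It is open in
the universal curve over $R_{e-1}$, so it is irreducible. Since $ev$ is finite
\'etale over $X^\circ$, every connected component of $T\times_X\CU$ surjects
onto $T$. In particular, the connected component of $(h,q,\ell)$ contains a
triple $(h',q',\ell')$ in which $h'$ is a comb and $q'$ lies on its plane
cubic. Attaching the line to the curve turns this connected component into a
connected family of unobstructed maps of degree $e$. The family meets $M$ and
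contains a comb. By (D2) it lies in $M$, so $M=R_e$.

\smallskip
This completes the induction. Each of $N_e$ and $Q_4$ lies in some main
component. By their dimensions and the degrees of their images, none of $R_e$,
$N_e$, $Q_4$ is contained in another. So all of them are components. Finally,
$R_e$ is birational by Case 1, and its remaining properties are given by
Proposition \ref{combs}.
\end{proof}

\begin{thebibliography}{HRS05}

\bibitem[AC81]{AC81} E.~Arbarello and M.~Cornalba, \emph{Su una congettura di
Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

\bibitem[Beh97]{Beh97} K.~Behrend, \emph{Gromov--Witten invariants in algebraic
geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[BG16]{BG16} E.~Brugall\'e and P.~Georgieva, \emph{Pencils of quadrics
and Gromov--Witten--Welschinger invariants of $\BC P^3$}, Math. Ann.
\textbf{365} (2016); arXiv:1508.02560.

\bibitem[CG72]{CG72} C.~H. Clemens and P.~A. Griffiths, \emph{The intermediate
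Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem[CH98]{CH98} L.~Caporaso and J.~Harris, \emph{Counting plane curves of
any genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem[CS09]{CS09} I.~Coskun and J.~Starr, \emph{Rational curves on smooth
cubic hypersurfaces}, Int. Math. Res. Not. (2009), no.~24, 4626--4641.

\bibitem[Fen25]{Fen25} E.~Feng, \emph{Moduli space of genus one curves on cubic
threefold}, arXiv preprint, June 2025.

\bibitem[FO26]{FO26} E.~Feng and F.~Okamura, \emph{Moduli space of genus one
curves on quartic and quintic del Pezzo threefolds}, arXiv:2606.00876.

\bibitem[HM98]{HM98} J.~Harris and I.~Morrison, \emph{Moduli of curves},
Springer, 1998.

\bibitem[HRS04]{HRS04} J.~Harris, M.~Roth and J.~Starr, \emph{Rational curves
on hypersurfaces of low degree}, J. Reine Angew. Math. \textbf{571} (2004),
73--106.

\bibitem[HRS05]{HRS05} J.~Harris, M.~Roth and J.~Starr, \emph{Curves of small
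degree on cubic threefolds}, Rocky Mountain J. Math. \textbf{35} (2005),
761--817.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[Kol15]{Kol15} J.~Koll\'ar, \emph{Examples of vanishing
Gromov--Witten--Welschinger invariants}, J. Math. Sci. Univ. Tokyo \textbf{22}
(2015); arXiv:1401.2387.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry
I}, Springer, 2004.

\bibitem[LT19]{LT19} B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's
conjecture and rational curves}, Compos. Math. \textbf{155} (2019), 833--862.

\bibitem[Ngu23]{Ngu23} T.-N.-A. Nguyen, \emph{Gromov--Witten and Welschinger
invariants of del Pezzo varieties}, arXiv:2302.09412.

\bibitem[She12]{She12} M.~Shen, \emph{On the normal bundles of rational curves
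on Fano 3-folds}, Asian J. Math. \textbf{16} (2012).

\bibitem[Sta00]{Sta00} J.~Starr, \emph{Rational curves on hypersurfaces in
projective $n$-space}, Ph.D. thesis, Harvard University, 2000.

\bibitem[Vak00]{Vak00} R.~Vakil, \emph{The enumerative geometry of rational and
elliptic curves in projective space}, J. Reine Angew. Math. \textbf{529}
(2000), 101--153.

\bibitem[Voi03]{Voi03} C.~Voisin, \emph{Hodge theory and complex algebraic
geometry II}, Cambridge University Press, 2003.

\bibitem[Zah18]{Zah18} A.~Zahariuc, \emph{Rational curves on del Pezzo
manifolds}, Adv. Geom. \textbf{18} (2018).

\end{thebibliography}

\end{document}
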